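\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\twosat}{\textsf{2-SAT}}
\newcommand{\threesat}{\textsf{3-SAT}}
\newcommand{\hornsat}{\textsf{HORN-SAT}}
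\newcommand{\lintwo}{\textsf{LIN-2}}
\newcommand{\twosatmod}{\textsf{2-SAT-MOD}}
\newcommand{\hornmod}{\textsf{HORN-SAT-MOD}}
\newcommand{\linmod}{\textsf{LIN-2-MOD}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{CSPs with Global Modular Constraints:\\ An Elementary Proof via Closures and Basis Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Gopi and Guruswami determined how the complexity of $\twosat$, $\hornsat$ and $\lintwo$ (linear equations over $\F_2$) depends on $M$ when the Hamming weight of the solution is prescribed modulo $M$. We give a short, self-contained proof of their main theorem. The largest simplification concerns the $\exp(O_M(n/\log n))$-time algorithm for $\lintwo$ with an arbitrary modulus. Its analysis has so far required bounds on matching vector families and the Polynomial Freiman--Ruzsa theorem. We replace both by a basis exchange and the Cauchy--Schwarz inequality. The $\hornsat$ and $\twosat$ cases are solved by one algorithm, and all the lower bounds come from one encoding of $\threesat$.

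The proof also gives slightly more. It yields randomized polynomial time for $\lintwo$ with every modulus $2^\ell p^s$, including the case $\ell\ge3$ that the original paper left open. It also raises the conditional lower bound on the exponent from $\Omega(M/\log M)$ to $\Omega(M)$.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider three tractable Boolean constraint satisfaction problems (CSPs), namely $\twosat$, $\hornsat$ and $\lintwo$, together with one extra requirement: the number of ones in the solution must lie in a given residue class modulo a fixed $M$. Brakensiek, Gopi and Guruswami~\cite{BGG19} discovered that the three problems react to this requirement in three different ways, governed by the prime factorization of $M$. Our aim is to prove their theorem in full from first principles. The only algorithms we take for granted are Gaussian elimination, unit propagation and the usual algorithm for $\twosat$.

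\subsection{CSPs and modular CSPs}

Schaefer's theorem~\cite{Sch78} singles out these three problems, up to complementation, as the nontrivial tractable Boolean CSPs. We write $\twosatmod_M(n)$, $\hornmod_M(n)$ and $\linmod_M(n)$ for their modular versions on $n$ variables. The study of these versions grew out of the work of N\"agele, Sudakov and Zenklusen~\cite{NSZ18} on submodular minimization under a congruence. Later, N\"agele, N\"obel, Santiago and Zenklusen~\cite{NNSZ23} solved the feasibility problem over lattices of sets for every modulus, and Arvind and Guruswami~\cite{AG21} proved a $\mathsf{W}[1]$-hardness result that answers a question of~\cite{BGG19} about $\twosat$.

The deepest part of the theorem is the subexponential algorithm for $\linmod_M$ with arbitrary $M$. In~\cite{BGG19}, an obstruction to the algorithm is turned into a matching vector family. The size of that family is then bounded by a theorem of Bhowmick, Dvir and Lovett~\cite{BDL14}, which assumed the Polynomial Freiman--Ruzsa (PFR) conjecture. Gowers, Green, Manners and Tao have since proved the conjecture~\cite{GGMT25,GGMT26}, so the algorithm is known to work unconditionally. More recently, Doron and Goodman~\cite[Corollary~9.7]{DG26} improved the bound of~\cite{BDL14} by a long argument that also builds on PFR. We do not match their improvement. We show that the bound in the theorem needs none of this machinery.

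\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix $M\ge2$ and write $M=2^\ell M'$ with $M'$ odd.
\begin{enumerate}
\item $\twosatmod_M(n)$ can be solved in time $n^{M+O(1)}$.
\item If $M$ is a prime power, $\hornmod_M(n)$ can be solved in time $n^{M+O(1)}$. If $M$ has $r$ distinct prime factors, then under $\ETH$ it cannot be solved in time $n^{o((\log n/\log\log n)^{r-1})}$.
\item If $M'$ is $1$ or a prime power, $\linmod_M(n)$ can be solved in randomized time $n^{O_\ell(M)}$ and in deterministic time $n^{O_\ell(M\log n)}$. If $M'$ has $r$ distinct prime factors, then under $\ETH$ it cannot be solved in time $n^{o((\log n/\log\log n)^{r-1})}$. For every $M$, it can be solved in randomized time $\exp(O_M(n/\log n))$.
\item Under $\ETH$, the exponent of any polynomial time algorithm is $\Omega(M)$ for $\hornmod_M$ and $\Omega(M')$ for $\linmod_M$.
\end{enumerate}
\end{theorem}

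This contains Theorem~1.1 of~\cite{BGG19}. The table lists the points at which the two differ.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{BGG19} & This paper\\ \hline
$\linmod_M$, arbitrary $M$ & uses PFR and \cite{BDL14} & self-contained\\ \hline
$\linmod_M$, $M=2^\ell p^s$, $\ell\ge3$ & quasipolynomial time & randomized polynomial time\\ \hline
Lower bound on the exponent & $\Omega(M/\log M)$ & $\Omega(M)$\\ \hline
\end{tabular}
\end{center}

There is one further difference. The bound $n^{\Omega((\log n/\log\log n)^{r-1})}$ is the one stated in Theorem~1.1 of~\cite{BGG19}, but the corollaries proved there give $\exp(\Omega((\log n/\log\log n)^r))$, whose exponent is smaller by a factor of $\log\log n$. We prove the bound as stated.

A recent preprint~\cite{Ring26} announces a refutation of the counting version of $\ETH$, which would affect $\ETH$ as well. We have not checked it and do not use it. Our hardness results are proved as unconditional reductions from $\threesat$. We do not revisit the parts of~\cite{BGG19} that lie outside its main theorem, such as multiple congruences, submodular functions and general Boolean templates.

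\subsection{Our Techniques and Connections}

\subsubsection{$\hornmod_M$, $\twosatmod_M$ and closures}
The algorithm for Horn formulas is that of~\cite{BGG19}, which was modeled on~\cite{NSZ18}: set fewer than $M$ variables to $1$ and propagate. As in~\cite{BGG19}, the analysis writes the congruence as a polynomial of degree less than $M$. We then look at a minimal term of this polynomial, which removes the need for set systems and covering numbers.

A satisfiable $\twosat$ instance becomes Horn after renaming, and the same algorithm then works for every $M$. The reason is the zero-sum argument that~\cite{NNSZ23} used for lattices. This replaces the recursive algorithm of~\cite{BGG19}.

\subsubsection{$\linmod_M$ and sums of parities}
Again following~\cite{BGG19}, we reduce the analysis to one question. If an integer combination of $n$ parities on $\F_2^d$ vanishes modulo $M$ only at the origin, how large can $d$ be?

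For $M=2^\ell p^s$ we take a maximal subspace on which the combination vanishes modulo $p^s$. A degree argument bounds its dimension, and counting characters bounds its codimension. Character counting is the method of~\cite{BGG19} for odd prime powers and goes back to~\cite{BST90}. Growing a structure on which one of two congruences holds is an idea of Tardos and Barrington~\cite{TB98}; see also~\cite{CT15}.

For general $M$ we prove a dichotomy, which is the main new step. One possibility is that many of the parities can be separated from all the others by $O(k)$ derivatives, and then the associated exponential sum is tiny. Otherwise the $N$ parities collapse to at most $N/2$ on a subspace of codimension about $N/k$. Each derivative costs one application of Cauchy--Schwarz, so we can afford $k=\Theta(\log n)$. This is the source of the bound $n/\log n$.

The ingredients of this step have precedents. Eliminating linear forms class by class is the Cauchy--Schwarz complexity argument of Green and Tao~\cite{GT10}. The final calculation resembles the computation of the Gowers norm of the mod $M$ function by Viola and Wigderson~\cite{VW08}. The exchange is of the kind used in matroid partitioning~\cite{Edm65}. Collapsing parities by restriction is known as folding~\cite{TWXZ13}, and repeating a restriction while some character is biased follows the outline of~\cite{BDL14}.

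\subsubsection{Hardness}
As in~\cite{BGG19}, we encode $\threesat$ using the polynomials of Barrington, Beigel and Rudich~\cite{BBR94}; see~\cite{IKK22} for related reductions to modular circuits. The only change is the standard device of grouping the clauses into blocks. Two choices of block size give all the lower bounds.

\subsection{Future directions}
\begin{itemize}
\item Can the elementary argument of Section~\ref{sec:general} be pushed from $n/\log n$ to $n^{1-\Omega(1)}$? It would suffice to use $O(\log k)$ derivatives in place of $O(k)$.
\item For $M=2^\ell p^s$ our exponent is doubly exponential in $\ell$. Is $n^{O(M)}$ time achievable with an absolute constant?
\end{itemize}

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions and constructs the one polynomial we need. Sections~\ref{sec:horn}, \ref{sec:lin} and~\ref{sec:2sat} treat $\hornmod_M$, $\linmod_M$ and $\twosatmod_M$, and together they prove Theorem~\ref{thm:main}.

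\section{Preliminaries}\label{sec:prelim}

\subsection{Mod-CSPs}
An instance consists of local constraints on $x\in\bits^n$ and a congruence
\[
w(x):=\sum_{i=1}^n w_ix_i\equiv a\pmod M .
\]
The local constraints are clauses with at most two literals, clauses with at most one positive literal, or linear equations over $\F_2$, according to the problem. A \emph{solution} is an assignment that satisfies the local constraints. It is \emph{good} if it also satisfies the congruence, and the task is to decide whether a good solution exists. We identify assignments with subsets of $[n]$.

Our algorithms allow arbitrary weights. Our lower bounds hold even when all weights are $1$, since we may take $w_i\in\{1,\dots,M\}$ and replace $x_i$ by $w_i$ copies constrained to be equal. This multiplies $n$ by at most $M$.

We assume that the input has length $n^{O(1)}$. Logarithms are to base $2$, and subscripts on $O(\cdot)$ indicate what the constant may depend on. The exponential time hypothesis ($\ETH$)~\cite{IP01,IPZ01} asserts that for some $\delta>0$, $\threesat$ with $m$ clauses cannot be decided in time $O(2^{\delta m})$.

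\subsection{A polynomial for a prime power congruence}
The following is a standard form of Lucas's theorem.

\begin{lemma}\label{lem:indicator}
Let $q\ge1$ be a power of a prime $p$. For all integer weights $w_i$ and every $a$, there is a polynomial $\phi\in\F_p[x_1,\dots,x_n]$ of degree less than $q$ that agrees on $\bits^n$ with the indicator of $w(x)\equiv a\pmod q$.
\end{lemma}
\begin{proof}
We may assume that all $w_i\ge0$. Choose $c\ge0$ with $c\equiv-1-a\pmod q$, and let $\phi$ be the coefficient of $\tau^{q-1}$ in
\[
(1+\tau)^c\prod_{i=1}^n\Big(1+x_i\big((1+\tau)^{w_i}-1\big)\Big).
\]
Every $x_i$ comes with a factor $\tau$, so $\deg\phi<q$. For $x\in\bits^n$ the product equals $(1+\tau)^{c+w(x)}$. Over $\F_p$ we have $(1+\tau)^q=1+\tau^q$, so we may replace the exponent by its residue $\rho\in\{0,\dots,q-1\}$. Thus $\phi(x)=\binom{\rho}{q-1}$, which is $1$ if $\rho=q-1$ and $0$ otherwise.
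\end{proof}

\section{$\hornmod_M$}\label{sec:horn}

The solutions of a Horn formula form a family $\cF$ that is closed under intersection. So if $S\subseteq[n]$ lies in some solution, there is a least solution $\cl(S)$ containing it, called its \emph{closure}. Unit propagation finds $\cl(S)$, or reports that it does not exist, in polynomial time.

\subsection{Algorithm for $\hornmod_M$}

\begin{algo}\label{alg:closure}
For each $S\subseteq[n]$ with $|S|<M$, compute $\cl(S)$. Accept if one of these closures is good.
\end{algo}

The running time is $n^{M+O(1)}$.

\begin{proposition}\label{prop:horn}
If $M$ is a prime power, Algorithm~\ref{alg:closure} solves $\hornmod_M$.
\end{proposition}
\begin{proof}
Take $\phi$ from Lemma~\ref{lem:indicator} with $q=M$. As a function of $Y\in\cF$, the monomial $\prod_{i\in S}x_i$ equals $\ind[Y\supseteq\cl(S)]$, or is zero if $\cl(S)$ does not exist. Collecting terms gives
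\[
\phi(Y)=\sum_Z c_Z\,\ind[Y\supseteq Z]\qquad(Y\in\cF),
\]
where $Z$ ranges over the distinct closures of sets of size less than $M$. If a good solution exists, then some $c_Z$ is nonzero. Choose an inclusion-minimal such $Z$. Then $\phi(Z)=c_Z\ne0$, so $Z$ is good.
\end{proof}

\subsection{Hardness of $\hornmod_M$}

A \emph{polynomial congruence of size $N$} is a condition
\[
G(x)=\sum_{S\in\cS}c_S\prod_{i\in S}x_i\equiv0\pmod M
\]
on Boolean variables, where the $c_S$ are integers and $\cS$ is a family of at most $N$ sets that is closed under taking subsets.

\begin{lemma}\label{lem:encode}
Let $M\ge2$ have $r$ distinct prime factors. A $\threesat$ instance with $m\ge2$ clauses can be converted in time $O_M(N^{O(1)})$ into an equisatisfiable polynomial congruence modulo $M$ of size $N$, for either of the values
\[
\text{(a)}\quad N=M\cdot8^{\lceil m/(M-1)\rceil},\qquad\qquad
\text{(b)}\quad N=2^{\Theta_M(m^{1/r}(\log m)^{1-1/r})}.
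\]
\end{lemma}
\begin{proof}
Split the clauses into $k$ blocks of at most $b=\lceil m/k\rceil$ clauses each. Let $u_i(x)\in\bits$ indicate that $x$ violates a clause in block $i$. Suppose that $P$ is an integer polynomial of degree at most $\Delta$ that vanishes modulo $M$ at the origin and nowhere else on $\bits^k$. Then $G(x)=P(u_1(x),\dots,u_k(x))$ vanishes modulo $M$ exactly on the satisfying assignments.

Each $u_i$ depends on at most $3b$ variables. So the multilinear expansion of $G$ is supported on the family $\cS$ of sets that can be covered by the variables of at most $\Delta$ blocks. This family is closed under subsets, and $|\cS|\le(k8^b)^\Delta$. The coefficients $c_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}G(T)$ can be computed modulo $M$ from $|\cS|$ values of $G$.

For (a), take $k=M-1$ and $P=u_1+\dots+u_k$, so that $\Delta=1$.

For (b), take $k=\lceil m/\log m\rceil$ and use the polynomial of~\cite{BBR94}, which is defined as follows. Let $p_1,\dots,p_r$ be the primes dividing $M$, and let $q_j$ be the least power of $p_j$ exceeding $k^{1/r}$. Let $\phi_j$ be an integer lift of the polynomial from Lemma~\ref{lem:indicator} for the congruence $\sum_iu_i\equiv0\pmod{q_j}$. Put
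\[
P=\sum_{j=1}^r\frac M{p_j}(1-\phi_j),\qquad\text{so that}\qquad
P(u)\equiv\sum_{j=1}^r\frac M{p_j}\,\ind\Big[q_j\nmid\sum_iu_i\Big]\pmod M .
\]
By the Chinese remainder theorem, $P(u)\equiv0$ if and only if every $q_j$ divides $\sum_iu_i$. Since $\prod_jq_j>k$, this happens only for $u=0$. Here $\Delta=O_M(k^{1/r})$ and $\log(k8^b)=O(\log m)$, which gives (b).
\end{proof}

\begin{proposition}\label{prop:hornhard}
A polynomial congruence modulo $M$ of size $N$ reduces in polynomial time to an instance of $\hornmod_M$ with at most $N$ variables and $O(N)$ clauses.
\end{proposition}
\begin{proof}
Introduce a variable $z_S$ for each nonempty $S\in\cS$. For $|S|\ge2$, fix some $i\in S$ and impose $z_S=z_{\{i\}}\wedge z_{S\setminus\{i\}}$, which takes three Horn clauses. The solutions are exactly the vectors $z_S=\prod_{i\in S}x_i$, and $G$ is an affine function of $z$.
\end{proof}

\begin{corollary}\label{cor:hornhard}
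There is an absolute constant $c$ for which the following hold.
\begin{enumerate}
\item[(a)] If $\hornmod_M(n)$ can be solved in time $O(n^t)$, then $\threesat$ can be solved in time $O(8^{(t+c)m/(M-1)})$.
\item[(b)] If $M$ has $r\ge2$ distinct prime factors and $\hornmod_M(n)$ can be solved in time $n^{o((\log n/\log\log n)^{r-1})}$, then $\threesat$ can be solved in time $2^{o(m)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:encode} and Proposition~\ref{prop:hornhard}, remove the weights, and pad with variables fixed to $0$ so that $n=MN$. Part (a) is immediate. In part (b) we have $\log\log n=\Theta_M(\log m)$, so
\[
\log n\cdot\Big(\frac{\log n}{\log\log n}\Big)^{r-1}=\Theta_M\Big(\frac{m(\log m)^{r-1}}{(\log m)^{r-1}}\Big)=\Theta_M(m).
\]
The reduction itself takes time $n^{O(1)}=2^{o(m)}$, because $r\ge2$.
\end{proof}

Under $\ETH$, part (a) forces $t\ge\delta(M-1)/3-c$, and part (b) gives the superpolynomial lower bound. For $r=1$ that bound only excludes time $n^{o(1)}$, which is too little to read the input. This proves the statements about $\hornmod_M$ in Theorem~\ref{thm:main}.

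In~\cite{BGG19}, $\ETH$ is phrased as the absence of a $2^{o(m)}$-time algorithm. That form suffices for (b). It also excludes an $n^{o(M)}$-time algorithm that takes $M$ as part of its input: use the reduction in (a) with $M=\Theta(\sqrt m)$ a power of $3$.

\section{$\linmod_M$}\label{sec:lin}

Let $V$ be a finite-dimensional space over $\F_2$. For a linear form $\alpha$ on $V$, we treat $\alpha(y)$ as the integer $0$ or $1$ and write $\chi_\alpha(y)=(-1)^{\alpha(y)}$. Thus $\alpha=(1-\chi_\alpha)/2$.

\begin{definition}
A \emph{parity sum} of length at most $n$ is a function $f(y)=\sum_{\alpha\in A}w_\alpha\alpha(y)$, where $A$ is a set of at most $n$ nonzero linear forms and the $w_\alpha$ are integers. It \emph{represents $\OR$ modulo $M$} if $f(y)\not\equiv0\pmod M$ for all $y\ne0$. Let $\cD(n,M)$ be the largest dimension of a space on which such a representation of length at most $n$ exists.
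\end{definition}

This is a weighted version of the parameter used in~\cite{BGG19}. Note that $\cD(n,M)\le n$. When we restrict a parity sum to a subspace, we discard the forms that vanish and merge the forms that become equal, adding their coefficients. The restriction of a representation of $\OR$ is again a representation of $\OR$.

\subsection{Algorithm for $\linmod_M$}

If the linear system is consistent, Gaussian elimination parametrizes its solutions by $y\in\F_2^d$ with $d\le n$. Each $x_i$ then has the form $\alpha(y)$ or $1-\alpha(y)$. So the congruence becomes $f(y)\equiv b\pmod M$ for a parity sum $f$ of length at most $n$.

\begin{algo}\label{alg:lin}
Let $D\ge\cD(n,M)$ be an integer. The randomized version tests $f(y)\equiv b$ at $2^{D+1}$ independent uniform points. The deterministic version tests it at all $y$ of Hamming weight at most $D$.
\end{algo}

\begin{lemma}\label{lem:many}
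Let $f$ be a parity sum of length at most $n$ on $\F_2^d$, and let $D\ge\cD(n,M)$. If $Z=\{y:f(y)\equiv b\pmod M\}$ is nonempty, then it contains a point of Hamming weight at most $D$, and $|Z|\ge2^{d-D}$.
\end{lemma}
\begin{proof}
Suppose that an affine subspace $y_0+U$ meets $Z$ in $y_0$ alone. Then $f(y_0+u)-f(y_0)=\sum_\alpha\chi_\alpha(y_0)w_\alpha\alpha(u)$ represents $\OR$ on $U$, so $\dim U\le D$.

For the first claim, apply this to the subcube below a point of $Z$ of minimum weight. For the second, as long as two points of $Z$ remain, choose a coordinate in which they differ and fix it to its less frequent value among the remaining points. After at most $\log|Z|$ steps exactly one point remains, so $d-\log|Z|\le D$.
\end{proof}

Hence the randomized version errs with probability at most $e^{-2}$, and the deterministic version is always correct. Their running times are $2^Dn^{O(1)}$ and $(n+1)^Dn^{O(1)}$. All the algorithms for $\linmod_M$ in Theorem~\ref{thm:main} now follow from the next proposition.

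\begin{proposition}\label{prop:dim}
Let $M=2^\ell M'$ with $M'$ odd.
\begin{enumerate}
\item If $M'$ is $1$ or a prime power, then $\cD(n,M)\le2^\ell-1+2^{2^\ell-1}(M'-1)\log(n+1)$.
\item For every $M$, we have $\cD(n,M)=O_M(n/\log n)$.
\end{enumerate}
\end{proposition}

For $\ell\le2$, part~1 gives $2^D=O((n+1)^{2M})$.

\subsection{Sparsity of representations of $\OR$ modulo $M$}

\subsubsection{When $M$ has at most one odd prime factor}

\begin{proof}[Proof of Proposition~\ref{prop:dim}, part 1]
Write $M'=p^s$ with $p$ an odd prime and $s\ge0$. Let $f$ have length at most $n$ and represent $\OR$ modulo $M$ on $V$. Put $Z=\{y:M'\mid f(y)\}$, and let $U$ be a maximal linear subspace contained in $Z$.

On $U$, the condition $2^\ell\mid f(y)$ holds only at the origin. By Lemma~\ref{lem:indicator}, its indicator is a polynomial over $\F_2$ of degree less than $2^\ell$. The indicator of the origin has degree $\dim U$, so $\dim U\le2^\ell-1$.

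Now work over $\F_p$, where the characters $\chi_\alpha$ are linearly independent. By Lemma~\ref{lem:indicator}, $\ind_Z$ is a polynomial of degree less than $M'$ in the $n$ values $(1-\chi_\alpha)/2$. It is therefore a combination of at most $K=(n+1)^{M'-1}$ characters, and so is each of its translates. If $y+U\subseteq Z$, then $U\cup(y+U)$ is a subspace contained in $Z$, and maximality gives $y\in U$. Hence
\[
\prod_{u\in U}\ind_Z(y+u)=\ind_U(y).
\]
The left side involves at most $K^{|U|}$ characters. The right side is the average of the $2^{\dim V-\dim U}$ characters that are trivial on $U$. So $\dim V\le\dim U+|U|\log K$, which gives the bound.
\end{proof}

\subsubsection{When $M$ is arbitrary}\label{sec:general}

We begin with a statement from linear algebra. It says that either $T$ is large or $A$ collapses modulo a small subspace.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $A$ be a finite set of nonzero vectors over $\F_2$, and let $k\ge1$. There are a partition $A=T\cup B_1\cup\dots\cup B_{2k+1}$ and a subspace $W$ with $\dim W\le|A|/k+(k+1)|T|$ such that:
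\begin{enumerate}
\item for each $i$, the set $T$ is linearly independent modulo $\spn B_i$;
\item $A$ has at most $|A|/2$ distinct nonzero images modulo $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove from $A$ a maximal independent subset $I_1$, then a maximal independent subset $I_2$ of what is left, and so on up to $I_k$. The remainder $R$ lies in the span of every $I_j$, so $\dim\spn R\le|A|/k$.

Call a tuple $(T,P_1,\dots,P_k)$ \emph{valid} if $T\subseteq A$ is independent modulo $\spn R$ and, for every $j$,
\[
P_j\subseteq I_j,\qquad|P_j|\le|T|,\qquad\text{the sets } T\cup P_j\text{ and }T\cup(I_j\setminus P_j)\text{ are independent}.
\]
Here $T$ may intersect $I_j$. The tuple of empty sets is valid, so we can choose a valid tuple with $|T|$ as large as possible. Take the $B_i$ to be $R$, the sets $P_j\setminus T$, and the sets $I_j\setminus(P_j\cup T)$. Put $W=\spn(R\cup T\cup P_1\cup\dots\cup P_k)$. Property~1 and the bound on $\dim W$ are immediate.

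For property~2, we show that every $\alpha\in A\setminus W$ is congruent modulo $W$ to another element of $A$. Suppose that $\alpha$ is not, and let $T'=T\cup\{\alpha\}$. Since $\alpha\notin W$, the set $T'$ is independent modulo $\spn R$, and each $T'\cup P_j$ is independent.

Consider any $j$ for which $T'\cup(I_j\setminus P_j)$ is dependent. Then $\alpha$ is a sum of other elements of the independent set $T\cup(I_j\setminus P_j)$. Since $\alpha\notin W$, one of the summands $\beta$ lies outside $W$, and so $\beta\in I_j\setminus P_j$. Also $\beta\notin\alpha+W$, by the choice of $\alpha$. Move $\beta$ into $P_j$. The set $T'\cup P_j$ stays independent, because $\beta\notin\spn(W\cup\{\alpha\})$. The set $T'\cup(I_j\setminus P_j)$ becomes independent, because $\beta$ has been exchanged for $\alpha$.

Doing this for every such $j$ gives a valid tuple with $T'$ in place of $T$, a contradiction.
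\end{proof}

Write $e_M(t)=\exp(2\pi\mathrm{i}t/M)$. For $g:V\to\Z$, let $\bias(g)=|\E_ye_M(g(y))|$ and $\Delta_hg(y)=g(y+h)-g(y)$. The next lemma shows that a large bias forces $T$ to be small.

\begin{lemma}[Folding]\label{lem:fold}
Let $k\ge\max(\ell,1)$, and let $g=\sum_\alpha c_\alpha\alpha$ be a parity sum with $\bias(g)\ge\eps>0$. Let $A$ be the set of its forms with $M'\nmid c_\alpha$. Then there is a subspace of codimension at most $|A|/k+O_{M,\eps}(k16^k)$ on which the forms of $A$ have at most $|A|/2$ distinct nonzero restrictions.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exchange} to $A$. The common kernel of the forms in $W$ is the required subspace, provided that $|T|=O_{M,\eps}(16^k)$. We now prove this bound.

For every subspace $H$ of $V$, Cauchy--Schwarz gives
\[
\bias(g)^2\le\E_y\Big|\E_{h\in H}e_M(g(y+h))\Big|^2=\E_{h\in H}\E_ye_M(\Delta_hg(y))\le\E_{h\in H}\bias(\Delta_hg).
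\]
Let $s=2k+1$, and let $H_i$ be the common kernel of the forms in $B_i$. Iterating this inequality, with convexity at each step, gives
\begin{equation}\label{eq:cs}
\eps^{2^s}\le\E_{h_1\in H_1,\dots,h_s\in H_s}\bias(\Delta_{h_1}\cdots\Delta_{h_s}g).
\end{equation}
Say that a form $\alpha$ \emph{survives} if $\alpha(h_1)=\dots=\alpha(h_s)=1$. Since $\alpha=(1-\chi_\alpha)/2$ and $\Delta_h\chi_\alpha=-2\alpha(h)\chi_\alpha$, we have
\[
\Delta_{h_1}\cdots\Delta_{h_s}g=\sum_{\alpha\text{ survives}}4^kc_\alpha\chi_\alpha .
\]
Forms outside $A$ contribute $0$ modulo $M$, because $k\ge\ell$. Forms in $B_i$ never survive. This leaves only the forms in $T$.

By property~1 of Lemma~\ref{lem:exchange}, the vector $(\alpha(h_i))_{\alpha\in T}$ is uniform in $\F_2^T$ for each $i$. So the forms in $T$ survive independently, each with probability $2^{-s}$. For uniform $y$, the signs $\chi_\alpha(y)$ with $\alpha\in T$ are also independent and uniform. The right side of~\eqref{eq:cs} therefore equals
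\[
\prod_{\alpha\in T}\Big(1-2^{-s}+2^{-s}\big|\cos(\pi2^sc_\alpha/M)\big|\Big).
\]
For $\alpha\in T$ we have $M\nmid2^sc_\alpha$, since $M'$ is odd and does not divide $c_\alpha$. Each cosine thus has absolute value at most $\cos(\pi/M)$. With $\gamma=1-\cos(\pi/M)$, we obtain $\eps^{2^s}\le\exp(-\gamma2^{-s}|T|)$. Hence $|T|\le4^s\ln(1/\eps)/\gamma=O_{M,\eps}(16^k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}, part 2]
Let $f=\sum_\alpha w_\alpha\alpha$ have length at most $n$ and represent $\OR$ modulo $M$ on $V$. Put
\[
\eps=2^{-2^\ell}/M,\qquad k=\lfloor(\log n)/8\rfloor,
\]
so that $16^k\le\sqrt n$. We may assume that $n$ is large enough for $k\ge\max(\ell,1)$. For $j\in\Z/M\Z$, let $A_j$ be the set of forms of $f$ with $M'\nmid jw_\alpha$.

As long as some $j$ has $A_j\ne\emptyset$ and $\bias(jf)\ge\eps$, apply Lemma~\ref{lem:fold} to $jf$ and restrict $f$ to the resulting subspace. For every $j'$, each form in the new $A_{j'}$ is the restriction of a form in the old $A_{j'}$. So no $|A_{j'}|$ increases, while the chosen $|A_j|$ shrinks by at least half. Each $j$ is therefore chosen at most $1+\log n$ times, and the sizes of $A_j$ at those times sum to at most $2n$. The total loss of dimension is at most
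\[
M\Big(\frac{2n}k+(1+\log n)\,O_M(k\sqrt n)\Big)=O_M\Big(\frac n{\log n}\Big).
\]

It remains to show that the final space $V_0$ has bounded dimension. At the end, $J=\{j:A_j=\emptyset\}$ is a subgroup of $\Z/M\Z$, and $\bias(jf)<\eps$ for all $j\notin J$. Since $f$ still represents $\OR$, for uniform $y\in V_0$ we have
\[
\frac1{|V_0|}=\Pr_y[M\mid f(y)]=\frac1M\sum_{j\in\Z/M\Z}\E_ye_M(jf(y))\ge\frac1M\E_y\sum_{j\in J}e_M(jf(y))-\eps .
\]
The last sum over $J$ is a character sum over a subgroup, so it equals $0$ or $|J|$. It equals $|J|$ whenever $2^\ell\mid f(y)$, because $M'\mid jf(y)$ for all $j\in J$. Part~1 gives $\cD(n,2^\ell)\le2^\ell-1$, so by Lemma~\ref{lem:many} the event $2^\ell\mid f(y)$ has probability at least $2^{1-2^\ell}=2M\eps$. Hence $1/|V_0|\ge2\eps-\eps=\eps$, and $\dim V_0=O_M(1)$.
\end{proof}

\subsection{Hardness of $\linmod_M$}

\begin{proposition}\label{prop:linhard}
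A polynomial congruence modulo $M'$ of size $N$ reduces in polynomial time to an instance of $\linmod_M$ with at most $N$ variables and at most $N$ equations.
\end{proposition}
\begin{proof}
Use the variables $z_S$ from Proposition~\ref{prop:hornhard}, now with the equations $z_S=z_{\{i\}}\oplus z_{S\setminus\{i\}}$. The solutions are exactly the vectors $z_S=\bigoplus_{i\in S}x_i$. Since $2$ is invertible modulo $M'$, we can rewrite each monomial as
\[
\prod_{i\in S}x_i=\prod_{i\in S}\frac{1-(-1)^{x_i}}2=2^{-|S|}\sum_{T\subseteq S}(-1)^{|T|}(1-2z_T),
\]
where $z_\emptyset=0$. This sum has $2^{|S|}\le N$ terms. So $G$ is an efficiently computable affine function of $z$ modulo $M'$. Multiplying it by $2^\ell$ gives an equivalent congruence modulo $M$.
\end{proof}

For $M'\ge3$, apply Lemma~\ref{lem:encode} with modulus $M'$ and use Proposition~\ref{prop:linhard} in place of Proposition~\ref{prop:hornhard}. The proof of Corollary~\ref{cor:hornhard} is otherwise unchanged. The corollary thus holds for $\linmod_M$, with $M'-1$ in place of $M-1$ in (a) and with $r$ the number of primes dividing $M'$ in (b). This proves the remaining statements about $\linmod_M$ in Theorem~\ref{thm:main}.

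\section{$\twosatmod_M$}\label{sec:2sat}

First find any solution of the $\twosat$ instance, and reject if there is none. Complement the variables that it sets to $1$, adjusting the weights and the target accordingly. The all-zero assignment is now a solution, so every clause contains a negative literal and the formula is Horn.

\begin{proposition}
After this renaming, Algorithm~\ref{alg:closure} solves $\twosatmod_M$ for every $M$.
\end{proposition}
\begin{proof}
The coordinatewise majority of three solutions is a solution. Indeed, in any clause with at most two literals, some literal is satisfied by two of the three. In particular, if two solutions $Y,Y'$ lie inside a solution $X$, then $Y\cup Y'$ is a solution, since it is the majority of $X,Y,Y'$.

Let $X$ be an inclusion-minimal good solution, and let $Y_1,\dots,Y_k$ be the maximal solutions strictly contained in $X$. For $i\ne j$, maximality gives $Y_i\cup Y_j=X$. So the nonempty sets $K_i=X\setminus Y_i$ are pairwise disjoint.

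Suppose that $k\ge M$. Then two of the $k+1$ prefix sums of $w(K_1),\dots,w(K_k)$ agree modulo $M$, so $\sum_{i\in I}w(K_i)\equiv0$ for some nonempty $I$. The solution $\bigcap_{i\in I}Y_i=X\setminus\bigcup_{i\in I}K_i$ is then good and smaller than $X$, a contradiction.

Hence $k<M$. Let $S$ consist of one element from each $K_i$. The solution $\cl(S)$ lies in $X$ but in no $Y_i$, so it equals $X$, and the algorithm finds it.
\end{proof}

This proves part~1 of Theorem~\ref{thm:main} and completes the proof of the theorem.

\end{document}
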